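# Planted Relay Trees for the Semi-deterministic Relay Channel with Non-causal State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given for the capacity theorem of Gattegno, Permuter, Shamai and Özgür for the semi-deterministic relay channel (SD-RC) with non-causal channel state information (CSI) at the encoder and decoder. The relay follows a fixed tree that maps its past observations to its next input, which turns the SD-RC into a point-to-point channel. A good tree is found by drawing the desired channel variables first and then planting them along one path of a random tree. One lemma, applied twice, shows that this tree is almost independent of the states and bounds the rate that it costs. Block-Markov coding, binning, rate-splitting, typicality and Fourier–Motzkin elimination are not used. The auxiliary random variable in the capacity formula is shown to be redundant.

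## I. Introduction

A relay channel is called semi-deterministic when the relay observes a function of the channel inputs and the state. An encoder that knows the state can then predict everything the relay will see and send. This work concerns the case in which the encoder and decoder know the state sequence in advance, and the relay has no CSI.

The relay channel goes back to van der Meulen [1]. El Gamal and Aref [2] solved the SD-RC without states, using the *partial-decode-forward* scheme of Cover and El Gamal [3]. For *causal* CSI, Kolte *et al.* [4] obtained the capacity with *cooperative-bin-forward*, in which the relay applies a random map to its observations and decodes nothing.

The *non-causal* case was settled by Gattegno *et al.* [5]. Their encoder looks ahead and selects a relay observation whose bin points to a codeword matched to the next block of states. The proof uses block-Markov coding with a split message, four layers of codewords, an indirect covering lemma and a sliding-window decoder. The rate is then extracted from five inequalities by Fourier–Motzkin elimination. We know of no other proof.

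The contribution of this paper is a proof of the same theorem in which only the relay is designed. Once the relay is fixed, the point-to-point (PTP) coding theorem supplies the encoder and decoder, and it remains to bound one mutual information. We choose the relay jointly with the channel variables, so that these have exactly the desired distribution. Both terms of the capacity formula, and its constraint, then follow from one first-moment calculation.

Several ingredients are borrowed. Avestimehr *et al.* [6] treat random relay maps as an inner code and apply a PTP outer code. Planting a path in a random tree is the size-biasing, or spine, method for branching processes [7], [8], and identity (12) below is the spine computation of Lyons [9] in our setting. Merhav [10] related such tree models to source coding. Analyzing an idealized distribution and transferring the result in total variation is standard in soft covering [11], as is the use of fractional moments [12]. The constraint in the capacity formula, and the entropy chain (9) that proves it necessary, appear in work on coordination by Gossner *et al.* [13] and by Cuff and Zhao [14].

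Section II defines the problem and states the theorem, and Section III examines two special cases. Section IV contains the proof and Section V concludes. The lemma and the cardinality bound are proved in the appendices.

## II. Problem Definition and Main Results

### A. Notation

All alphabets are finite and logarithms are to base 2. We write $x^n=(x_1,\dots,x_n)$, and $x^0$ is the empty string. A subscript on $H$ or $\mathbb E$ names the probability mass function (PMF) under which it is computed. In the proofs, the relay input $X_r$ is abbreviated to $V$.

### B. Semi-Deterministic Relay Channel

The states $S_i$ are i.i.d. with PMF $p_S$. At time $i$ the encoder sends $X_i$ and the relay sends $X_{r,i}$. The relay receives $Z_i=z(X_i,X_{r,i},S_i)$, and the decoder receives $Y_i$ through a memoryless channel $p_{Y|X,X_r,S}$.

**Definition 1 (Code).** An $(R,n)$ code consists of an encoder $x^n(m,s^n)$, relay functions $x_{r,i}(z^{i-1})$ for $1\le i\le n$, and a decoder $\hat m(y^n,s^n)$. The message $M$ is uniform on $[1:2^{nR}]$ and independent of $S^n$.

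**Definition 2 (Achievable rate).** A rate $R$ is achievable if there are $(R,n)$ codes with $\mathbb P[\hat m(Y^n,S^n)\ne M]\to0$ as $n\to\infty$. The capacity $C$ is the supremum of these rates.

**Theorem 1 ([5, Theorem 1]).** *The SD-RC with non-causal CSI has capacity*

$$
C=\max\min\big\{I(X,X_r;Y|S),\ I(X;Y|X_r,Z,S,U)+H(Z|X_r,S,U)-I(U;S)\big\}. \tag{1}
$$

*The maximum is over PMFs $p_{U|S}\,p_{X_r|U}\,p_{X|X_r,U,S}$ that satisfy $I(U;S)\le H(Z|X_r,S,U)$, with $Z=z(X,X_r,S)$ and $|\mathcal U|\le\min\{|\mathcal S||\mathcal X||\mathcal X_r|,\ |\mathcal S||\mathcal Y|+1\}$.*

We prove the theorem through a formula without $U$. For a PMF $p_{V,X|S}$, define

$$
B=I(X;Y|V,Z,S),\qquad J=I(V,Z;Y|S),\qquad \Delta=H(Z|V,S)-I(V;S).
$$

Here $\Delta$ is what remains of the link to the relay after paying for the dependence between $V$ and $S$. By the chain rule,

$$
B+J=I(X,V;Y|S),\qquad \Delta=H(V,Z|S)-H(V)=H(Z,S|V)-H(S). \tag{2}
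$$

Setting $U=V$ in (1) gives

$$
C^*=\max_{p_{V,X|S}:\ \Delta\ge0}\big(B+\min\{J,\Delta\}\big). \tag{3}
$$

The maximum exists, since the feasible set is compact and contains every PMF with constant $V$.

No other choice of $U$ does better. Indeed, for any PMF allowed in (1), we have

$$
I(U;S)\ge I(V;S),\qquad H(Z|V,S,U)\le H(Z|V,S),\qquad I(X;Y|V,Z,S,U)\le B.
$$

The first inequality is data processing along $S\leftrightarrow U\leftrightarrow V$. The other two hold because conditioning reduces entropy and $H(Y|X,V,Z,S,U)=H(Y|X,V,S)$. Replacing $U$ by $V$ therefore preserves the constraint and does not decrease the objective.

Appendix B shows that (3) has a maximizer in which $V$ takes at most $\min\{|\mathcal X_r|,|\mathcal S||\mathcal Y|+1\}$ values. Hence the right side of (1), with its cardinality bound, equals $C^*$. It remains to prove that $C=C^*$, which is done in Section IV.

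## III. Special Cases

*Case 1: No states.* When $S$ is constant, $\Delta=H(Z|X_r)$ and the constraint always holds. Formula (3) is then the capacity found in [2].

*Case 2: Relay input independent of the state.* When $X_r$ is restricted to be independent of $S$, we have $\Delta=H(Z|X_r,S)$, and (3) becomes the causal capacity of [4, Theorem 2]. Thus non-causal CSI adds only the option of correlating $X_r$ with $S$, at a price of $I(X_r;S)$ on the link to the relay.

## IV. Proof for Theorem 1

### A. Direct

We use the coding theorem for a memoryless PTP channel with i.i.d. states known to the encoder and decoder: *for every $p_{X|S}$, all rates below $I(X;Y|S)$ are achievable* [15, Theorem 4.6.1], [16, Section 7.4]. This is Shannon's theorem for the channel whose input is a map from $\mathcal S$ to $\mathcal X$ and whose output is $(Y,S)$.

A *tree* of depth $N$ is a map $f$ that assigns a label $f(z^{i-1})\in\mathcal V$ to every node $z^{i-1}\in\mathcal Z^{i-1}$, $1\le i\le N$. Given random sequences $(V^N,Z^N)$, their *planted tree* $F$ is built in two steps.

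1. Draw a tree $G$, independently of all other variables. Its labels are independent, and $G(z^{i-1})\sim p_{V_i}$.
2. Overwrite the labels along the path $Z^N$. That is, set $F(Z^{i-1})=V_i$ for all $i$, and $F=G$ at every other node.

The following lemma bounds what $F$ reveals about a third sequence.

**Lemma 1 (Planted tree lemma).** *Fix $\epsilon>0$, and let $\ell=\lceil\epsilon n\rceil$ and $N=\ell+n$. Let $(T_i,V_i,Z_i)$, $1\le i\le N$, be independent triples with PMF $p_0$ for $i\le\ell$ and PMF $p$ for $i>\ell$, where $V$ is constant under $p_0$. Let $F$ be the planted tree of $(V^N,Z^N)$, and put*

$$
\gamma=\max\{0,\ H_p(V)-H_p(V,Z|T)\}.
$$

*Then, as $n\to\infty$:*

*(i) $\limsup\frac1n I(F;T^N)\le\gamma$.*

*(ii) If $\gamma=0$ and $H_{p_0}(Z|T)>0$, then $I(F;T^N)\to0$.*

The proof is in Appendix A. We will apply part (ii) with $T=S$, because the relay must be chosen without seeing the states. We will apply part (i) with $T=(S,Y)$ to compute the rate. The first $\ell$ symbols form a prefix during which the tree branches while the relay input stays fixed.

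Fix $p_{V,X|S}$ with $\Delta\ge0$, and let $p$ be the resulting PMF of $(S,V,X,Z,Y)$. We show that $C\ge B+\min\{J,\Delta\}$.

*Degenerate link:* Suppose that $H(Z|V,S)=0$. Then $\Delta\ge0$ forces $V$ to be independent of $S$, and $\Delta=0$. The target rate is $B=I(X;Y|V,S)$, which is at most $I(X;Y|S,V=v)$ for some $v$. The PTP theorem achieves this with a relay that always sends $v$.

From now on $H(Z|V,S)>0$. There are then $v_0$ and $s_0$, with $p_S(s_0)>0$, such that $z(\cdot,v_0,s_0)$ is not constant. Let $p_0$ be the PMF of $(S,V,X,Z,Y)$ obtained when $V=v_0$ and $X$ is uniform and independent of $S$. It satisfies $H_{p_0}(Z|S)>0$.

*Relay:* Given a tree $f$, the relay divides time into frames of length $N$. Within each frame it sends $v_i=f(z^{i-1})$, using the observations of that frame only. The pair $(x^N,s^N)$ then determines $(v^N,z^N)$ recursively. Each frame is therefore one use of the memoryless PTP channel

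$$
W_f(y^N|x^N,s^N)=\prod_{i=1}^N p_{Y|X,V,S}(y_i|x_i,v_i,s_i),
$$

whose state $S^N$ is known to the encoder and decoder.

*Choice of the tree:* Fix $\epsilon>0$ and take $\ell,N$ as in Lemma 1. Draw independent tuples $(S_i,V_i,X_i,Z_i,Y_i)$, with PMF $p_0$ for $i\le\ell$ and $p$ for $\ell<i\le N$. Let $F$ be the planted tree of $(V^N,Z^N)$.

Since $V_i=F(Z^{i-1})$, the sequence $V^N$ is the one that the relay $F$ produces from $(X^N,S^N)$. Also, $F$ is conditionally independent of $Y^N$ given $(X^N,V^N,S^N)$. Hence the conditional PMF of $Y^N$ given $(F,X^N,S^N)$ is exactly $W_F$.

*Encoder and decoder:* Define

$$
g(f,s^N)=I(X^N;Y^N|F=f,S^N=s^N),
$$

with $g=0$ on pairs of probability zero. Apply the PTP theorem to $W_f$ with input PMF $p_{X^N|F=f,S^N=s^N}$, using a constant input on the pairs of probability zero. For every $f$, this gives

$$
NC\ge\sum_{s^N}p_{S^N}(s^N)\,g(f,s^N). \tag{4}
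$$

*Analysis of the rate:* Averaging (4) over $p_F$ gives the mean of $g$ under $p_F\,p_{S^N}$. The mean of $g$ under $p_{F,S^N}$ is $I(X^N;Y^N|F,S^N)$. By Pinsker's inequality, these two PMFs are within $\sqrt{I(F;S^N)}$ in total variation. Since $0\le g\le N\log|\mathcal Y|$, it follows that

$$
NC\ge I(X^N;Y^N|F,S^N)-N\log|\mathcal Y|\,\sqrt{I(F;S^N)}. \tag{5}
$$

The first term satisfies

$$
\begin{aligned}
I(X^N;Y^N|F,S^N)&=I(X^N,F;Y^N|S^N)-I(F;Y^N|S^N)\\
&\overset{(a)}{\ge}I(X^N,V^N;Y^N|S^N)-I(F;S^N,Y^N)\\
&\overset{(b)}{\ge}n(B+J)-I(F;S^N,Y^N),
\end{aligned}\tag{6}
$$

where:

(a) holds since $V^N$ is a function of $(F,X^N,S^N)$;

(b) holds since the tuples are independent and the last $n$ of them have PMF $p$.

By (2), $H(V)-H(V,Z|S)=-\Delta\le0$ and $H(V)-H(V,Z|S,Y)=J-\Delta$. Lemma 1, applied with $T=S$ and with $T=(S,Y)$, therefore gives

$$
I(F;S^N)\to0,\qquad \limsup_{n\to\infty}\tfrac1n I(F;S^N,Y^N)\le\max\{0,J-\Delta\}. \tag{7}
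$$

Substitute (6) into (5), divide by $n$, and let $n\to\infty$. By (7),

$$
(1+\epsilon)\,C\ge B+J-\max\{0,J-\Delta\}=B+\min\{J,\Delta\}.
$$

Letting $\epsilon\to0$ proves that $C\ge C^*$. $\square$

### B. Converse

Let $R$ be achievable. For the corresponding codes, Fano's inequality gives

$$
nR\le I(M;Y^n|S^n)+n\epsilon_n,\qquad \epsilon_n\to0. \tag{8}
$$

Let $Q$ be uniform on $[1:n]$ and independent of all other variables, and put $(S,V,X,Z,Y)=(S_Q,V_Q,X_Q,Z_Q,Y_Q)$. This tuple has state PMF $p_S$ and obeys the channel law, so it defines $B$, $J$ and $\Delta$.

The states are i.i.d. and $V_i$ is a function of $Z^{i-1}$. Therefore

$$
\begin{aligned}
0\le H(Z^n|S^n)&=\sum_{i=1}^nH(Z_i,S_i|Z^{i-1},S^{i-1})-nH(S)\\
&\le\sum_{i=1}^nH(Z_i,S_i|V_i)-nH(S)\ \le\ n\Delta,
\end{aligned}\tag{9}
$$

where the last step uses (2). In particular, $\Delta\ge0$.

The pair $(M,S^n)$ determines $(X^n,V^n,Z^n)$ and the channel is memoryless, so $H(Y^n|M,S^n)=nH(Y|X,V,S)$. We bound $H(Y^n|S^n)$ in two ways:

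$$
\begin{aligned}
H(Y^n|S^n)&\le nH(Y|S),\\
H(Y^n|S^n)&\le H(Z^n|S^n)+H(Y^n|Z^n,S^n)\le n\Delta+nH(Y|V,Z,S).
\end{aligned}
$$

The last step uses (9) and the fact that $Z^n$ determines $V^n$. Subtracting $nH(Y|X,V,S)$ from both bounds gives

$$
I(M;Y^n|S^n)\le n\min\{B+J,\ B+\Delta\}\le nC^*.
$$

With (8), this yields $R\le C^*$. $\square$

## V. Conclusions and Final Remarks

The capacity of the SD-RC with non-causal CSI was derived from the PTP coding theorem and one lemma on planted trees. The constraint $\Delta\ge0$ allows the tree to be almost independent of the states, and the tree costs at most $\max\{0,J-\Delta\}$ of the full cooperation rate $I(X,X_r;Y|S)$. The argument covers the boundary $\Delta=0$ directly.

The encoder uses all the states of a frame, so the proof does not apply to causal CSI. The multiple access results of [5] are not treated here.

## Appendix A: Proof for the Planted Tree Lemma

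Let $p_i$ be the PMF of the $i$th triple and let $q$ be the PMF of $G$. For $v$ and $t$ of positive probability under $p_i$, define

$$
r_i(v,z,t)=\frac{p_i(v,z|t)}{p_i(v)}.
$$

*1) Likelihood ratio.* The tree $F$ takes only values $f$ with $q(f)>0$. The event $\{F=f,\,Z^N=z^N\}$ says that $(V_i,Z_i)=(f(z^{i-1}),z_i)$ for all $i$, and that $G$ agrees with $f$ off the path $z^N$. Given $T^N=t^N$, its probability is therefore $q(f)\prod_ir_i(f(z^{i-1}),z_i,t_i)$. Summing over $z^N$, we obtain

$$
L\triangleq\frac{p_{F|T^N}(F|T^N)}{q(F)}=\sum_{z^N}\prod_{i=1}^Nr_i\big(F(z^{i-1}),z_i,T_i\big). \tag{10}
$$

Moreover,

$$
\mathbb E\log L=I(F;T^N)+D(p_F\|q)\ge I(F;T^N). \tag{11}
$$

*2) Averaging over the labels off the path.* Let $\bar L=\mathbb E[L\,|\,T^N,V^N,Z^N]$. Define $A_0=1$ and

$$
A_k=\prod_{i=1}^kr_i(V_i,Z_i,T_i),\qquad b_k=\sum_zr_k(V_k,z,T_k)=\frac{p_k(V_k|T_k)}{p_k(V_k)}.
$$

The term $z^N=Z^N$ of (10) equals $A_N$. Group the other terms by the first index $k$ at which $z_k\ne Z_k$.

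- For $i\le k$, the node $z^{i-1}$ lies on the planted path and has label $V_i$.
- For $i>k$, the nodes lie off the path and have independent labels with PMFs $p_i(v)$. The product of these factors has conditional mean $\prod_{i>k}p_i(z_i|T_i)$, which sums to one over $z_{k+1},\dots,z_N$.

Group $k$ thus contributes $A_{k-1}\sum_{z\ne Z_k}r_k(V_k,z,T_k)=A_{k-1}b_k-A_k$. Hence

$$
\bar L=A_N+\sum_{k=1}^N(A_{k-1}b_k-A_k)=1+\sum_{k=1}^NA_{k-1}(b_k-1). \tag{12}
$$

For $k\le\ell$, $V_k$ is constant, so $b_k=1$. For $k>\ell$ we have $b_k\le c$, where $1/c$ is the smallest positive value of $p(v)$. Therefore

$$
\bar L\le1+c\sum_{k=\ell}^{N-1}A_k. \tag{13}
$$

*3) Averaging over the path.* Fix $\theta\in(0,1]$ and set

$$
\lambda(\theta)=\frac\epsilon\theta\log\mathbb E_{p_0}\big[p_0(Z|T)^\theta\big]+\max\Big\{0,\ \frac1\theta\log\mathbb E_p\Big[\Big(\frac{p(V,Z|T)}{p(V)}\Big)^{\theta}\Big]\Big\}.
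$$

For $\ell\le k<N$, $A_k$ is a product of independent factors. The first $\ell\ge\epsilon n$ are distributed as $p_0(Z|T)\le1$. The remaining ones, fewer than $n$, are distributed as $p(V,Z|T)/p(V)$. Hence $\mathbb E A_k^\theta\le2^{n\theta\lambda(\theta)}$.

Now use (11), Jensen's inequality twice, and (13) together with $(\sum_ja_j)^\theta\le\sum_ja_j^\theta$ and $c^\theta\le c$:

$$
I(F;T^N)\le\mathbb E\log\bar L\le\frac1\theta\log\mathbb E\bar L^\theta\le\frac1\theta\log\big(1+c\,n\,2^{n\theta\lambda(\theta)}\big). \tag{14}
$$

For a positive random variable $\xi$ with finitely many values, $\frac1\theta\log\mathbb E\xi^\theta\to\mathbb E\log\xi$ as $\theta\to0$. Thus

$$
\lim_{\theta\to0}\lambda(\theta)=\gamma-\epsilon H_{p_0}(Z|T).
$$

By (14), $\limsup\frac1nI(F;T^N)\le\max\{0,\lambda(\theta)\}$, and letting $\theta\to0$ proves (i). Under the hypotheses of (ii), some $\theta$ has $\lambda(\theta)<0$. For this $\theta$, the right side of (14) tends to zero. $\square$

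## Appendix B: Proof for the Cardinality Bound

We find a maximizer of (3) in which $V$ takes at most $K=|\mathcal S||\mathcal Y|+1$ values. Given a maximizer $p$, keep $p_{S,X|V}$ and replace $p_V$ by a vector $w\ge0$ on its support, subject to

$$
\sum_vw(v)\,p(s,y|v)=p(s,y)\qquad\text{for all }s,y.
$$

These $K-1$ equations make $w$ a PMF and preserve $p_S$ and $H(Y|S)$. The entropies $H(Z,S|V)$, $H(Y|V,Z,S)$ and $H(Y|X,V,S)$ are linear in $w$, so $B$, $J$ and $\Delta$ are affine on this polytope. If we hold one affine function at its value under $p$ and maximize another, we get a linear program with $K$ equality constraints. It has an optimal solution $w^*$ with at most $K$ nonzero entries.

*Case 1: Some maximizer has $\Delta\ge J$.* Start from it, hold $\Delta-J$ fixed, and maximize $B+J$. At $w^*$ we have $\Delta\ge J\ge0$, and the objective is $B+J\ge C^*$.

*Case 2: Every maximizer has $\Delta<J$.* Start from any of them, hold $\Delta$ fixed, and maximize $B$. Along the segment from $p_V$ to $w^*$ we have $\Delta\ge0$ and $B+\Delta\ge C^*$. A point of the segment with $\Delta=J$ would be a maximizer, which is excluded. By continuity $\Delta<J$ at $w^*$, so the objective there is $B+\Delta\ge C^*$.

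In both cases $w^*$ gives the required maximizer. $\square$
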